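\documentclass[10pt]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Triangulations of $\RP^{n}$ with large systole\\ and the width--content inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $(m-1)$-dimensional Urysohn width of a compact metric space is at most $8m$ times the $m$-th root of its $m$-dimensional Hausdorff content. A conjecture of Avvakumov and Nabutovsky would replace the factor $8m$ by an absolute constant. We disprove this conjecture: the factor must be at least $\log m/(5\log\log m)$ for large $m$. The counterexamples come from small triangulations. We subdivide fibre products of triangulated balls by staircases, without new vertices, and iterate. The antipodal quotient is, for each fixed $s\geq 3$, an explicit triangulation of $\RP^n$ with $\exp(O(n^{1-1/(s-1)}\log n))$ vertices in which every non-contractible loop has at least $s$ edges. For $s\geq 4$, only exponential bounds seem to have been known.
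\end{abstract}

\section{Introduction}

A basic problem in quantitative topology is to decide how close to an $(m-1)$-dimensional complex a space must be if it can be covered by few small balls. Closeness is measured by the Urysohn width $\UW_{m-1}$, and the size of a cover by the Hausdorff content $\HC_m$. Answering a question of Guth \cite{Gu}, Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR} proved that every compact metric space $Z$ satisfies
\begin{equation}\label{eq:wc}
\UW_{m-1}(Z)\leq c(m)\HC_m(Z)^{1/m}.
\end{equation}
Papasoglu \cite{P} found a shorter proof, and Nabutovsky \cite{N} showed that one can take $c(m)=8m$. In \cite[Theorem 1.5]{AN}, Avvakumov and Nabutovsky proved a boxing inequality which contains \eqref{eq:wc}. It deforms a compact subset $Z$ of a Banach space with $\HC_m(Z)>0$ into a complex of dimension $\lceil m\rceil-1$, moves no point by more than $c_1(m)\HC_m(Z)^{1/m}$, and controls the content of the set swept out. They conjectured that $c_1(m)$ can be chosen independently of $m$ \cite[Conjecture 1.6\,(1)]{AN}. As they point out, this would give Gromov's systolic inequality \cite{Gr} with a constant of the optimal order, $\sys\leq C\sqrt{n}\,\vol^{1/n}$. This route to the systolic constant was already proposed in \cite{LLNR}.

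For covers by balls of equal radius, the problem has a combinatorial counterpart. Let $N(n,s)$ be the least number of vertices in a triangulation of $\RP^n$ whose non-contractible edge loops all have length at least $s$. Avvakumov, Balitskiy, Hubard and Karasev \cite{ABHK} studied this number and proved
\[
\binom{n+\lfloor s/2\rfloor}{n}\leq N(n,s)\leq s^n .
\]
This determines the order of growth in $s$ for fixed $n$. For fixed $s$, however, the lower bound is polynomial in $n$ and the upper bound is exponential.

The case $s=3$ places no condition on the triangulation, and it is now well understood. Adiprasito, Avvakumov and Karasev \cite{AAK} proved $N(n,3)\leq\exp(O(\sqrt n\log n))$. They split the coordinates into blocks, and allow each vertex to carry detailed information about one block only. Their bound was improved in \cite{FPP}, and Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV} recently showed that $N(n,3)=\exp(\Theta(\sqrt n))$. We know of no subexponential upper bound for any $s\geq 4$.

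A different source of triangulations of projective spaces is the work of Datta and Spreer \cite{DS}. They subdivide a product of $2$-spheres by staircases. This adds no vertices, and it is compatible with the action of the symmetric group. Since no edge joins two vertices of one orbit, a property which they call goodness, the subdivision descends to a cell decomposition of the quotient $\mathbb{CP}^n$. They also observe that the antipodal action on the cross polytope is good.

Here we apply this method to fibre products, and combine it with the block idea of \cite{AAK}. We show that a fibre product of complexes with good actions has an equivariant staircase subdivision without new vertices (cf.\ Lemma \ref{lem:stair}). Given $k$ centrally symmetric spheres, we use it to triangulate their join so that every vertex sees the derived subdivision of exactly one factor. The main point is that this raises the distance between antipodal vertices from at least $r$ to at least $r+1$, for every $r$ (cf.\ Theorem \ref{theo:join}). Starting from cross polytopes and iterating, we obtain
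\[
N(n,s)\leq \exp\bigl(O(n^{1-1/(s-1)}\log n)\bigr)\qquad\text{for each fixed } s\geq 3
\]
(cf.\ Theorem \ref{theo:rp}). The number of vertices is still $e^{o(n)}$ when $s$ is as large as $\log n/(4\log\log n)$. It follows that, for all large integers $m$,
\[
c(m)\geq \frac{\log m}{5\log\log m}\qquad\text{and}\qquad c_1(m)\geq \frac{\log m}{10\log\log m}
\]
(cf.\ Theorem \ref{theo:width} and Corollary \ref{cor:AN}). Hence the conjecture of Avvakumov and Nabutovsky is false. Its consequence for systoles, $\sys\leq C\HC_n^{1/n}$, fails already for smooth Riemannian metrics on $\RP^n$ (cf.\ Theorem \ref{theo:riem}). We do not determine the true order of $c(m)$, or that of $\log N(n,s)$ for fixed $s\geq4$; see Remark \ref{rem:open}.

\section{Preliminaries}

All simplicial complexes are finite, and $\log$ is the natural logarithm. For a complex $K$, we write $V(K)$ for its vertex set, $f_0(K)$ for its number of vertices and $F(K)$ for its number of non-empty faces. A point $y$ of the geometric carrier $|K|$ is a probability vector $(y(v))_{v\in V(K)}$ whose support is a face. The {\em open star} $U_v$ of a vertex $v$ is the connected open set $\{y: y(v)>0\}$. A simplicial map $p:K\to L$ induces the map $|p|:|K|\to|L|$ which pushes probability vectors forward.

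A {\em walk of length $r$} in $K$ is a sequence $v^0,\dots,v^r$ of vertices in which consecutive terms are equal or adjacent. Simplicial maps send walks to walks. The least length of a walk from $v$ to $w$ is denoted by $d(v,w)$. The {\em systole} of $K$ is the least length of a closed walk which is not contractible in $|K|$. The systole $\sys(M,g)$ of a closed Riemannian manifold is the least length of a non-contractible closed curve.

An {\em ordered complex} is a complex with a partial order on its vertices which is linear on every face. Following \cite{DS}, we call a simplicial group action {\em good} if no edge joins two vertices of the same orbit. (This is their definition for simplicial cell complexes.) A complex with a good action has an invariant order: number the orbits, and put $v<w$ if the orbit of $v$ has a smaller number than the orbit of $w$.

\begin{definition}
A {\em symmetric sphere of rank $n\geq1$} is a complex $K$ with a simplicial involution $v\mapsto -v$ such that $|K|$ is equivariantly homeomorphic to the unit sphere $\Sph^{n-1}\subset\R^n$ with the antipodal map. Its {\em antipodal distance} is $\alpha(K):=\min_{v}d(v,-v)$.
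\end{definition}

The involution fixes no point of $|K|$. So its action is good and $\alpha(K)\geq2$. In rank one we have $\alpha(K)=\infty$. The boundary of the $n$-dimensional cross polytope is a symmetric sphere of rank $n$ with $f_0=2n$ and $F=3^n-1$. The following lemma is standard.

\begin{lemma}\label{lem:quotient}
Let $K$ be a symmetric sphere of rank $n+1\geq3$ with $\alpha(K)\geq3$. Then the images of the faces of $K$ in $V(K)/\pm$ form a triangulation of $\RP^n$ with systole $\alpha(K)$.
\end{lemma}

\begin{proof}
The projection is injective on each face. Suppose that two non-empty faces $\sigma,\tau$ have the same image. After replacing $\tau$ by $-\tau$ if necessary, they share a vertex $v$. If $w\in\sigma\setminus\tau$, then $-w\in\tau$, and $w,v,-w$ is a walk of length two. This is excluded, so $\sigma=\tau$. Thus the fibres of the induced map on $|K|$ are the antipodal pairs. Finally, a closed walk in the quotient is non-contractible exactly when it lifts to a walk from a vertex to its antipode.
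\end{proof}

Let $Z$ be a compact metric space. Its {\em Hausdorff content} $\HC_m(Z)$ is the infimum of $\sum r_i^m$ over all covers of $Z$ by balls of radii $r_i$. If $Z$ lies in a Banach space, one may also allow centres outside $Z$, as in \cite{AN}. This decreases the content by a factor of at most $2^m$, and our results hold with either convention. The {\em Urysohn width} $\UW_{m-1}(Z)$ is the infimum of all $\delta$ for which there is a continuous map from $Z$ to a complex of dimension at most $m-1$ whose fibres have diameter at most $\delta$.

\section{Staircase subdivisions of fibre products}\label{sec:stair}

In this section we extend the staircase subdivision of a product (see \cite{ES,DS}) to fibre products.

Let $P$ be a complex, let $B$ be a complex with linearly ordered vertex set, and let $D_1,\dots,D_k$ be ordered complexes. Let $g_j:B\to P$ and $p_j:D_j\to P$ be simplicial maps for $1\leq j\leq k$. These maps need not respect any order. The {\em fibre product} is the compact space
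\[
Y:=\bigl\{(b,y_1,\dots,y_k)\in|B|\times|D_1|\times\dots\times|D_k| \,:\, |p_j|(y_j)=|g_j|(b)\text{ for all }j\bigr\}.
\]
A {\em vertex} of $Y$ is a point $(a,x_1,\dots,x_k)\in Y$ all of whose entries are vertices.

\begin{definition}\label{def:stair}
A {\em staircase} is a sequence of distinct vertices $u^i=(a^i,x^i_1,\dots,x^i_k)$ of $Y$, $1\leq i\leq t$, such that
\begin{enumerate}[{(S}1)]
\item $\{a^1,\dots,a^t\}$ is a face of $B$, and $\{x_j^1,\dots,x_j^t\}$ is a face of $D_j$ for each $j$;
\item $a^1\leq\dots\leq a^t$;
\item $x_j^h\leq x_j^i$ whenever $h<i$ and $g_j(a^h)=g_j(a^i)$.
\end{enumerate}
The {\em staircase subdivision} $X$ of $Y$ is the complex whose faces are the vertex sets of staircases.
\end{definition}

A subsequence of a staircase is a staircase, so $X$ is a simplicial complex. A face determines its staircase, because (S2) or (S3) fixes the order of any two of its vertices. By (S1), the projections from $X$ to $B$ and to the $D_j$ are simplicial. Together they give a continuous map $\Phi:|X|\to Y$. We study $\Phi$ through the familiar description of points by step functions (see, e.g., \cite{Dr}).

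\begin{lemma}\label{lem:stair}
The map $\Phi$ is a homeomorphism. If a group acts simplicially on each $D_j$, preserving the order and the map $p_j$, and acts trivially on $B$, then it acts simplicially on $X$ and $\Phi$ is equivariant.
\end{lemma}

\begin{proof}
By a step function we mean a function on $[0,1)$ which is constant on each part of a finite partition into intervals $[\theta,\theta')$. Let $z\in|X|$ be supported on the staircase $u^1,\dots,u^t$. We encode $z$ by the step function $\zeta=(\beta,\xi_1,\dots,\xi_k)$ which takes the values $u^1,\dots,u^t$ on consecutive intervals of lengths $z(u^1),\dots,z(u^t)$. If $\Phi(z)=(b,y_1,\dots,y_k)$, then $\zeta$ has the following properties.
\begin{enumerate}[(a)]
\item The function $\beta$ is non-decreasing, and takes each value $a\in V(B)$ on a set of measure $b(a)$.
\item For each $j$ and each $\ell\in V(P)$, the restriction of $\xi_j$ to $I_{j,\ell}:=\{\theta: g_j(\beta(\theta))=\ell\}$ is non-decreasing, has values in $p_j^{-1}(\ell)$, and takes each such value $x$ on a set of measure $y_j(x)$.
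\end{enumerate}

Now fix $(b,y_1,\dots,y_k)\in Y$. Exactly one step function $\beta$ satisfies (a). The set $I_{j,\ell}$ is then a finite union of half-open intervals, of total length
\[
\sum_{g_j(a)=\ell}b(a)=\sum_{p_j(x)=\ell}y_j(x).
\]
Since the support of $y_j$ is linearly ordered, exactly one step function $\xi_j$ satisfies (b). Hence $\Phi$ is injective.

It remains to see that this solution $\zeta$ encodes a point of $|X|$. Its values are vertices of $Y$ by (b). If $\zeta(\theta)=\zeta(\theta')$ with $\theta<\theta'$, then $\beta$ is constant on $[\theta,\theta']$ by (a), and then so is each $\xi_j$ by (b). Thus each value is taken on an interval. The successive values satisfy (S2) and (S3) by (a) and (b). They satisfy (S1) because the images of $\beta$ and $\xi_j$ are the supports of $b$ and $y_j$. So $\Phi$ is a continuous bijection of compact Hausdorff spaces. The last assertion holds because the diagonal action preserves (S1)--(S3).
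\end{proof}

\begin{lemma}\label{lem:count}
If $\dim Y\leq n-1$, then $F(X)\leq n^n\,F(B)\prod_{j}F(D_j)$.
\end{lemma}

\begin{proof}
Fix non-empty faces $\tau\in B$ and $\sigma_j\in D_j$ which occur as the projections of some staircase. Then $p_j(\sigma_j)=g_j(\tau)$. The points of $Y$ with supports $\tau,\sigma_1,\dots,\sigma_k$ form a convex set. It projects onto the open simplex of $\tau$, and the fibres are products of open simplices, one for each non-empty set $\sigma_j\cap p_j^{-1}(\ell)$. Its dimension is therefore
\[
e=(\#\tau-1)+\sum_{j=1}^k\bigl(\#\sigma_j-\#p_j(\sigma_j)\bigr),
\]
and so $e\leq n-1$.

A staircase with these projections has $t\leq n$ terms, by Lemma \ref{lem:stair}. In $\tau$, and in each non-empty set $\sigma_j\cap p_j^{-1}(\ell)$, mark all vertices except the least one. There are $e$ marked vertices. Record $t$, and the index at which each marked vertex first appears. These data determine the $a^i$ by (S2), and then the $x_j^i$ by (S3). So at most $n\cdot n^e\leq n^n$ staircases have the given projections.
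\end{proof}

\section{Triangulations of joins of spheres}\label{sec:join}

In this section we write a join of symmetric spheres as a fibre product of balls, and show that its staircase subdivision has a larger antipodal distance. From now on, $P$ is the path with vertices $0,1,2$, and $|P|=[0,2]$.

We first describe the balls. Let $K$ be a symmetric sphere of rank $m$. The complex $D(K)$ has a vertex $o$ of {\em level} $0$, the vertices of $K$ at level $1$, and a vertex $\hat\sigma$ of level $2$ for each non-empty face $\sigma$ of $K$. Its faces are the sets
\[
\rho\cup\{o\}\qquad\text{and}\qquad \rho\cup\{\hat\sigma_1,\dots,\hat\sigma_t\},\quad t\geq0,\quad \rho\subseteq\sigma_1\subsetneq\dots\subsetneq\sigma_t,
\]
where $\rho$ is a possibly empty face of $K$. Thus level $1$ is a copy of $K$, and level $2$ is its derived subdivision. The level defines a simplicial map $p:D(K)\to P$. The involution of $K$ extends to $D(K)$, fixing $o$. This action is good, and we give $D(K)$ an invariant order.

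\begin{lemma}\label{lem:ball}
There is an equivariant homeomorphism $\psi$ from $|D(K)|$ to the Euclidean ball of radius $2$ in $\R^m$ such that $\|\psi(y)\|=|p|(y)$. Moreover, $F(D(K))\leq(6m)^mF(K)$.
\end{lemma}

\begin{proof}
In $|K|\times[1,2]$, place $v$ at $(v,1)$, and place $\hat\sigma$ at height $2$ above the barycentre of $\sigma$. The prism $|\sigma|\times[1,2]$ is the cone with apex $\hat\sigma$ over $(|\sigma|\times\{1\})\cup(|\partial\sigma|\times[1,2])$. By induction over the faces $\sigma$, the faces of $D(K)$ which avoid $o$ triangulate $|K|\times[1,2]$. The remaining faces form a cone over $|K|\times\{1\}$. So $|D(K)|$ is $|K|\times[0,2]$ with $|K|\times\{0\}$ collapsed to a point. Identify $|K|$ with $\Sph^{m-1}$ and put $\psi(x,\ell)=\ell x$.

Every face of $D(K)$ lies in the cone or in the prism over a facet $\sigma$ of $K$, and $\#\sigma=m$. The cone has $2^m$ faces containing $o$. A face of the prism is determined by an ordering of $\sigma$ in which $\rho,\sigma_1,\dots,\sigma_t$ are initial segments, by $\#\rho$, and by the set $\{\#\sigma_1,\dots,\#\sigma_t\}$. So $\sigma$ accounts for at most $2^m+(m+1)!\,2^m\leq3(2m)^m\leq(6m)^m$ faces.
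\end{proof}

The next lemma says that a visit to level $2$ wastes one step.

\begin{lemma}\label{lem:short}
Let $r\geq2$. Suppose that $D(K)$ has a walk of length $r$ which joins a vertex of level $2$ to its antipode and avoids $o$. Then $\alpha(K)\leq r-1$.
\end{lemma}

\begin{proof}
Extend the walk to a sequence $(x^i)_{i\in\Z}$ with $x^{i+r}=-x^i$. Define the {\em carrier} of a vertex of level $1$ or $2$ by $C(v)=\{v\}$ and $C(\hat\sigma)=\sigma$. By the definition of $D(K)$,
\begin{itemize}
\item[$(*)$] if $x^{i-1}$ or $x^i$ has level $2$, then one of $C(x^{i-1})$, $C(x^i)$ contains the other.
\end{itemize}

\noindent{\em Claim} 1. We may assume that both levels $1$ and $2$ occur in the sequence.

\smallskip

Suppose that all terms have level $2$. Choose $i$ such that $C(x^i)$ has the least size, and choose $v\in C(x^i)$. By $(*)$, $v$ lies in $C(x^{i-1})$ and in $C(x^{i+1})$. So $v$ is adjacent to $x^{i-1}$ and to $x^{i+1}$. Replace $x^{i+hr}$ by $(-1)^hv$ for all $h\in\Z$. Since $r\geq2$, the neighbouring terms are unchanged. The new sequence is again a walk with $x^{i+r}=-x^i$, and it meets both levels. This proves Claim 1.

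\smallskip

If $x^i$ has level $1$, put $w^i=x^i$. If $x^i$ has level $2$, choose $w^i\in C(x^{i-1})\cap C(x^i)$, which is possible by $(*)$. Make these choices so that $w^{i+r}=-w^i$. In both cases $w^i\in C(x^i)$.

The sequence $(w^i)$ is a walk in $K$. Indeed, if $x^{i-1}$ and $x^i$ both have level $1$, then they are equal or adjacent in $K$. Otherwise $w^{i-1}$ and $w^i$ both lie in the larger of the two carriers. By Claim 1 and periodicity of the levels, there is an index $i$ such that $x^{i-1}$ has level $1$ and $x^i$ has level $2$. Then $w^i=w^{i-1}$, and hence $w^{i+r-1}=-w^{i-1}=-w^i$. So $w^i,\dots,w^{i+r-1}$ is a walk of length $r-1$ between antipodal vertices of $K$.
\end{proof}

We now describe the base. Let $k,r\geq2$ and $q=kr$. The hyperplanes $z_i\in\Z$ and $z_i-z_j\in\Z$ cut the cube $[0,q]^{k-1}$ into the simplices of its staircase subdivision. Let $B$ be the quotient of this subdivision by $\Sym(k-1)$, realised as the subcomplex $0\leq z_1\leq\dots\leq z_{k-1}\leq q$. This is the edgewise subdivision of a simplex \cite{EG}. In the coordinates $b_j=z_j-z_{j-1}$, where $z_0=0$ and $z_k=q$, we have
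\[
|B|=\{b\in\R^k: b_j\geq0,\ b_1+\dots+b_k=q\},
\]
and the vertices of $B$ are the integer points. Along an edge, $z$ changes by a vector in $\pm\{0,1\}^{k-1}$. Hence
\begin{equation}\label{eq:lip}
|a_j-a'_j|\leq1\quad\text{for all adjacent vertices $a,a'$ of $B$ and all $j$.}
\end{equation}
By comparing volumes, $B$ has $q^{k-1}$ facets. So $f_0(B)\leq F(B)\leq(2kr)^k$. We fix any linear order on $V(B)$.

For a vertex $a$ of $B$, let $\lambda(a)$ be the least index $j$ for which $a_j$ is maximal. Then $a_{\lambda(a)}\geq r\geq 2$. Put
\[
g_j(a)=\begin{cases}0&\text{if }a_j=0,\\ 2&\text{if }j=\lambda(a),\\ 1&\text{otherwise.}\end{cases}
\]
By \eqref{eq:lip}, no edge joins the values $0$ and $2$. So $g_j:B\to P$ is simplicial. For $b\in|B|$ we have
\begin{equation}\label{eq:zero}
|g_j|(b)=0\iff b_j=0,
\end{equation}
since both conditions say that $a_j=0$ for every vertex $a$ in the support of $b$.

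\begin{theorem}\label{theo:join}
Let $k,r\geq2$. For $1\leq j\leq k$, let $K_j$ be a symmetric sphere of rank $m_j$ with $\alpha(K_j)\geq r$, and put $n=m_1+\dots+m_k$. Let $X$ be the staircase subdivision of the fibre product $Y$ given by the maps $g_j:B\to P$ and the level maps $p_j:D(K_j)\to P$. Then
\begin{enumerate}[(i)]
\item $X$ is a symmetric sphere of rank $n$,
\item $\alpha(X)\geq r+1$,
\item $f_0(X)\leq(2kr)^k\cdot\max_jF(K_j)\cdot\prod_jf_0(K_j)$, and
\item $F(X)\leq(2kr)^k\,(6n^2)^n\prod_jF(K_j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:stair}, the map $(a,x_1,\dots,x_k)\mapsto(a,-x_1,\dots,-x_k)$ is a simplicial involution of $X$, and $|X|$ is equivariantly homeomorphic to $Y$. By Lemma \ref{lem:ball}, we can identify $Y$ with
\[
\{(b,y_1,\dots,y_k): b\in|B|,\ y_j\in\R^{m_j},\ \|y_j\|=|g_j|(b)\}.
\]
By \eqref{eq:zero}, $y_j=0$ if and only if $b_j=0$. Define $w_j=\sqrt{b_j/q}\;y_j/\|y_j\|$ if $b_j>0$, and $w_j=0$ otherwise. Since $\|w_j\|^2=b_j/q$, the vector $w=(w_1,\dots,w_k)$ lies in $\Sph^{n-1}$ and depends continuously on the point of $Y$. Each $w\in\Sph^{n-1}$ has exactly one preimage: it determines $b$, hence the norm of each $y_j$, and it determines the direction of each non-zero $y_j$. So we have an equivariant homeomorphism $Y\to\Sph^{n-1}$. This proves (i).

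Suppose that $\alpha(X)\leq r$. Since walks may repeat vertices, there is a walk $u^0,\dots,u^r$ in $X$ with $u^r=-u^0$. Write $u^i=(a^i,x_1^i,\dots,x_k^i)$, and let $j=\lambda(a^0)$. By \eqref{eq:lip}, we have $a^i_j\geq r-i>0$ for $i<r$. Also $a^r=a^0$. Thus $g_j(a^i)\neq0$ for all $i$. Therefore the walk $x_j^0,\dots,x_j^r$ in $D(K_j)$ avoids $o$. It starts at level $g_j(a^0)=2$ and ends at $-x_j^0$. Lemma \ref{lem:short} gives $\alpha(K_j)\leq r-1$, a contradiction. This proves (ii).

In a vertex $(a,x_1,\dots,x_k)$ of $X$ with given $a$, there are $F(K_j)$ choices for $x_j$ if $j=\lambda(a)$, and at most $f_0(K_j)$ choices otherwise. This proves (iii). Part (iv) follows from (i) and Lemmas \ref{lem:count} and \ref{lem:ball}, because $\prod_j(6m_j)^{m_j}\leq(6n)^n$.
\end{proof}

Only one of the large numbers $F(K_j)$ appears in (iii). This is where it matters that the staircase subdivision adds no vertices, although a single simplex of $B$ can carry all $k$ values of $\lambda$.

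\begin{example}
Let $k=r=2$, and let $K_1=K_2$ be the boundary of a square, so that $f_0(K_j)=4$, $F(K_j)=8$ and $\alpha(K_j)=2$. Then $B$ is the path $(4,0),(3,1),(2,2),(1,3),(0,4)$. The numbers of vertices of $X$ above these points are $8,32,32,32,8$. So $X$ is a $112$-vertex $3$-sphere with $\alpha(X)\geq3$. The construction is economical only in high dimensions.
\end{example}

\section{Triangulations of $\RP^{n}$}\label{sec:rp}

In this section we iterate Theorem \ref{theo:join} and pass to the antipodal quotient.

\begin{lemma}\label{lem:iterate}
Let $k\geq2$, $t\geq1$ and $1\leq n\leq k^t$. There is a symmetric sphere $K$ of rank $n$ with
\[
\alpha(K)\geq t+1,\qquad \log_kF(K)\leq3t^2k^t,\qquad \log_kf_0(K)\leq(t^3+1)k^{t-1}.
\]
\end{lemma}

\begin{proof}
We use induction on $t$. If $t=1$, take the boundary of the cross polytope. It has $F\leq3^k\leq k^{3k}$ and $f_0\leq2k\leq k^2$. If $n=1$, two points will do for every $t$.

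Let $t,n\geq2$, and put $k'=\min\{k,n\}$. Write $n$ as a sum of $k'$ integers between $1$ and $k^{t-1}$. By induction, there are spheres of these ranks which satisfy the lemma for $t-1$. Apply Theorem \ref{theo:join} to these $k'$ spheres with $r=t$, and call the result $K$. Then $\alpha(K)\geq t+1$.

Since $2t\leq k^t$, we have $(2k't)^{k'}\leq k^{(t+1)k}$. Also $6n^2\leq k^{2t+3}$ and $k\leq k^{t-1}\leq k^t/2$. Hence
\begin{align*}
\log_kF(K)&\leq\Bigl(\tfrac{t+1}{2}+(2t+3)+3(t-1)^2\Bigr)k^t\leq3t^2k^t,\\
\log_kf_0(K)&\leq\Bigl((t+1)+3(t-1)^2+(t-1)^3+1\Bigr)k^{t-1}\leq(t^3+1)k^{t-1},
\end{align*}
where the last inequality in each line uses $t\geq2$.
\end{proof}

This gives our first main result.

\begin{theorem}\label{theo:rp}
Let $n\geq2$, $s\geq3$ and $k=\lceil(n+1)^{1/(s-1)}\rceil$. Then $\RP^n$ has a triangulation with systole at least $s$ and at most $k^{s^3k^{s-2}}$ vertices. In particular, for fixed $s$,
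\[
N(n,s)\leq\exp\bigl(O(n^{1-1/(s-1)}\log n)\bigr).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:iterate} in rank $n+1$ with $t=s-1$, and then Lemma \ref{lem:quotient}.
\end{proof}

\begin{example}
Up to a factor $O(\log n)$, the bound for $\log N(n,s)$ is $n^{1/2}$, $n^{2/3}$, $n^{3/4}$, $n^{4/5}$ for $s=3,4,5,6$. For $s=3$ this is the order obtained in \cite{AAK}, and the bound of \cite{FHMNV} is better by the logarithm.
\end{example}

The systole may also grow with the dimension. Put
\[
s_n:=\Bigl\lfloor\frac{\log n}{4\log\log n}\Bigr\rfloor .
\]

\begin{corollary}\label{cor:growing}
For all large $n$ there is a symmetric sphere $K$ of rank $n+1$ with $\alpha(K)\geq s_n$ and $f_0(K)\leq e^{5n/\log n}$. In particular, $N(n,s_n)\leq e^{5n/\log n}$.
\end{corollary}

\begin{proof}
Let $t=s_n-1$, $x=(n+1)^{1/t}$ and $k=\lceil x\rceil$. For large $n$ we have $2\leq t\leq\log n$ and $k\geq x\geq(\log n)^4$. Hence $n+1\leq k^t\leq(n+1)e^{t/x}\leq2n$. The sphere of Lemma \ref{lem:iterate} satisfies
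\[
\log f_0(K)\leq2t^3k^{t-1}\log k=\frac{2t^2\,k^t\log(k^t)}{k}\leq\frac{4n\log(2n)}{(\log n)^2}\leq\frac{5n}{\log n}.\qedhere
\]
\end{proof}

\section{Width and Hausdorff content}\label{sec:width}

In this section we turn the spheres of Corollary \ref{cor:growing} into metric spaces of large width and small content.

Let $K$ be a symmetric sphere of rank $n+1\geq2$ with $\alpha(K)\geq s$, and let $V=V(K)$. We identify $|K|$ with $\Sph^n$. From now on, $\|\cdot\|$ is the norm of $\ell_\infty(V)$. We use an odd version of the Kuratowski embedding, namely
\[
\kappa(v):=\Bigl(\tfrac12\bigl(d(v,-w)-d(v,w)\bigr)\Bigr)_{w\in V}\in\ell_\infty(V).
\]
For all vertices $v$, and all $v'$ adjacent to $v$, we have
\begin{equation}\label{eq:kappa}
\kappa(-v)=-\kappa(v),\qquad\|\kappa(v)\|\geq s/2,\qquad\|\kappa(v)-\kappa(v')\|\leq1.
\end{equation}
The second property is seen in the coordinate $w=v$, and the third is the triangle inequality. Extend $\kappa$ linearly to $|K|$, and let $Z(K):=\kappa(|K|)$. This is a compact, centrally symmetric polyhedron.

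\begin{lemma}\label{lem:BU}
The set $Z(K)$ is covered by $f_0(K)$ closed balls of radius $1$ with centres in $Z(K)$. Every continuous map $f:Z(K)\to\R^n$ has a fibre of diameter at least $s-2$.
\end{lemma}

\begin{proof}
If $x\in U_v$, then $\kappa(x)$ is a convex combination of the images of $v$ and of its neighbours. By \eqref{eq:kappa}, $\|\kappa(x)-\kappa(v)\|\leq1$ and $\|\kappa(x)\|\geq s/2-1$. The first inequality gives the cover. By the Borsuk--Ulam theorem, $f(\kappa(x))=f(\kappa(-x))$ for some $x\in\Sph^n$. The points $\kappa(x)$ and $\kappa(-x)=-\kappa(x)$ are at distance $2\|\kappa(x)\|\geq s-2$.
\end{proof}

Our second main result follows.

\begin{theorem}\label{theo:width}
For every large integer $m$ there is a compact polyhedron $Z$ in a finite-dimensional space $\ell_\infty(V)$ such that
\[
\UW_{m-1}(Z)\geq\frac{\log m}{5\log\log m}\,\HC_m(Z)^{1/m}>0.
\]
\end{theorem}

\begin{proof}
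Take $K$ from Corollary \ref{cor:growing} with $n=2m$, and let $Z=Z(K)$. A complex of dimension at most $m-1$ embeds in $\R^{2m}$. So Lemma \ref{lem:BU} gives
\[
\UW_{m-1}(Z)\geq s_{2m}-2=\Bigl(\frac14+o(1)\Bigr)\frac{\log m}{\log\log m}
\]
and
\[
\HC_m(Z)^{1/m}\leq f_0(K)^{1/m}\leq e^{10/\log(2m)}=1+o(1).
\]
The content is positive by \eqref{eq:wc}, since the width is positive.
\end{proof}

\begin{corollary}\label{cor:AN}
Let $Z$ be as in Theorem \ref{theo:width}, and let $\phi$ be a continuous map from $Z$ to a complex of dimension at most $m-1$ in $\ell_\infty(V)$. Then
\[
\max_{z\in Z}\|\phi(z)-z\|\geq\frac{\log m}{10\log\log m}\,\HC_m(Z)^{1/m}.
\]
In particular, Conjecture 1.6\,(1) of \cite{AN} is false.
\end{corollary}

\begin{proof}
If $\phi$ moves no point by more than $\delta$, then its fibres have diameter at most $2\delta$. So $2\delta\geq\UW_{m-1}(Z)$.
\end{proof}

The intended application of the conjecture uses only Riemannian $n$-manifolds and $m=n$. We show that this case fails as well. To do so we shrink a large metric along finitely many curves, a standard device in dimensions at least three (compare \cite{FO}).

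\begin{lemma}\label{lem:metric}
Let $K$ be a symmetric sphere of rank $n+1\geq4$ with $\alpha(K)\geq s$. Then $\RP^n$ has a smooth Riemannian metric $g$ such that $\sys(\RP^n,g)\geq(s-2)/\sqrt2$ and $(\RP^n,g)$ is covered by $f_0(K)/2$ balls of radius $3$.
\end{lemma}

\begin{proof}
Choose a smooth partition of unity $(\varphi_v)$ on $\Sph^n$ subordinate to the open stars $(U_v)$. By averaging, we can assume that $\varphi_{-v}(x)=\varphi_v(-x)$. Then $G:=\sum_v\varphi_v\kappa(v)$ is a smooth odd map. If $x\in U_v$ and $\varphi_w(x)>0$, then $w$ is equal or adjacent to $v$. So
\begin{equation}\label{eq:G}
\|G(x)-\kappa(v)\|\leq1\quad\text{for }x\in U_v.
\end{equation}
Let $g_0$ be a multiple of the round metric which is so large that $\|dG(\xi)\|\leq|\xi|_{g_0}$ for all tangent vectors $\xi$. We use the same letters for functions and metrics on $\RP^n$ and for their lifts to $\Sph^n$.

The stars $U_v$ and $U_{-v}$ are disjoint, and each projects homeomorphically onto a connected open set $W_v=W_{-v}\subset\RP^n$. Take a finite $1$-dense subset of $(\RP^n,g_0)$, and assign each of its points to one set $W_v$ which contains it. There are pairwise disjoint smoothly embedded circles $\gamma_v=\gamma_{-v}\subset W_v$, one for each antipodal pair, such that $\gamma_v$ contains the points assigned to $W_v$. Indeed, we can choose them one at a time. Since $n\geq3$, the set $W_v$ stays connected when we delete the earlier circles and the points assigned elsewhere. In a connected manifold of this dimension, every finite set lies on an embedded circle.

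Let $\varrho\leq1$ be the $g_0$-distance to the union of the circles. Choose $\delta>0$ so small that the open $2\delta$-neighbourhoods $T_v$ of the circles $\gamma_v$ are disjoint, $T_v\subset W_v$, and $\varrho$ is smooth where $0<\varrho<2\delta$. Let $\chi:[0,\infty)\to[0,1]$ be smooth and non-decreasing, equal to $0$ near $0$ and to $1$ on $[\delta,\infty)$. Then $h:=\chi\circ\varrho$ is smooth. For $\varepsilon>0$, put
\[
g:=(h^2+\varepsilon^2)\,g_0+dh\otimes dh.
\]

\noindent{\em Claim} 2. For small $\varepsilon$, $(\RP^n,g)$ is covered by $f_0(K)/2$ balls of radius $3$.

\smallskip

Join a given point to the union of the circles by a shortest $g_0$-geodesic. The function $h$ is monotone along it, so its $g$-length is at most $(1+\varepsilon)+1$. The $g$-length of each circle is $\varepsilon$ times its $g_0$-length. So one ball centred on each circle suffices. This proves Claim 2.

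\medskip

\noindent{\em Claim} 3. Every path from $x$ to $-x$ in $\Sph^n$ has $g$-length at least $(s-2)/\sqrt2$.

\smallskip

Put $H=\kappa(v)+h\cdot(G-\kappa(v))$ on the lift of $T_v$ to $U_v$, for each $v\in V$, and put $H=G$ elsewhere. The two formulas agree where $\varrho\geq\delta$. So $H$ is smooth and odd. By \eqref{eq:G}, each value of $H$ is within distance $1$ of some $\kappa(v)$, and
\[
\|dH(\xi)\|\leq h\,|\xi|_{g_0}+|dh(\xi)|\leq\sqrt2\,|\xi|_g .
\]
Since $\|H(x)-H(-x)\|=2\|H(x)\|\geq s-2$, this proves Claim 3.

\smallskip

A non-contractible closed curve in $\RP^n$ lifts to a path between antipodal points. So the lemma follows from Claims 2 and 3.
\end{proof}

\begin{theorem}\label{theo:riem}
For every large $n$ there is a smooth Riemannian metric $g$ on $\RP^n$ with
\[
\sys(\RP^n,g)\geq\frac{\log n}{20\log\log n}\,\HC_n(\RP^n,g)^{1/n}.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:metric} to the sphere of Corollary \ref{cor:growing}. Then $\sys\geq(s_n-2)/\sqrt2$ and $\HC_n^{1/n}\leq3e^{5/\log n}$. The result follows since $4\cdot3\sqrt2<20$.
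\end{proof}

The systole of an essential manifold is at most six times its filling radius \cite[Lemma 1.2.B]{Gr}. So the filling radius is not bounded by an absolute constant times $\HC_n^{1/n}$ either.

\begin{remark}
Lemma \ref{lem:BU} also has a consequence in approximation theory. Let $Z$ be a compact subset of a Banach space $E$. Its entropy number $\varepsilon_h(Z)$ is the infimum of the radii for which $2^h$ balls cover $Z$. Its manifold width $\delta_n(Z)$ is the infimum of $\max_z\|z-M(f(z))\|$ over continuous maps $f:Z\to\R^n$ and $M:\R^n\to E$. Cohen, DeVore, Petrova and Wojtaszczyk \cite{CDPW} proved $\delta_{26h}(Z)\leq3\varepsilon_h(Z)$ in Hilbert spaces, even with Lipschitz maps, and asked which comparisons hold in other Banach spaces. For $K$ as in Corollary \ref{cor:growing} and $h=\lceil\log_2f_0(K)\rceil=o(n)$, we have $\varepsilon_h(Z(K))\leq1$ and $\delta_n(Z(K))\geq s_n/2-1$. So no inequality $\delta_{Ah}\leq C\varepsilon_h$ with absolute constants $A$ and $C$ holds in all Banach spaces, even for maps which are only continuous.
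\end{remark}

\begin{remark}\label{rem:open}
By Theorem \ref{theo:width} and \cite{N}, the best constant in \eqref{eq:wc} lies between $\log m/(5\log\log m)$ and $8m$ for large $m$. By Theorem \ref{theo:rp} and \cite{FHMNV}, the order of $\log N(n,s)$ for fixed $s\geq4$ lies between $n^{1/2}$ and $n^{1-1/(s-1)}\log n$. We have not closed either gap. We do not address part (2) of \cite[Conjecture 1.6]{AN}, which concerns the content of the set swept out by the deformation. Finally, we have no upper bound on the volume of the metrics in Theorem \ref{theo:riem}. They rule out a proof of $\sys\leq C\sqrt n\,\vol^{1/n}$ through a dimension-free inequality for $\HC_n$, but they say nothing against this inequality itself.
\end{remark}

\end{document}
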